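\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\begin{document}
\title[Finite Hurwitz orbits]{An elementary proof of Michel's theorem on finite Hurwitz orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a simpler proof of the theorem of J.~Michel \cite{Michel}: $n$
reflections of $\BR^n$ with a symmetric invertible Cartan matrix and a finite
Hurwitz orbit generate a finite group. Triples had been studied by Dubrovin and
Mazzocco \cite{DM}, and the Euclidean case had been stated by Humphries
\cite{Humphries}, with a proof in which Michel found an error. Stefanov
\cite{Stefanov} treats, by a long case analysis, the wider problem of orbits
which are finite up to conjugacy.

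The simplest earlier proof we know is Michel's. Most of its work goes into
showing that the Cartan matrix is positive. For this it describes the commutant
of the reflections by blocks, uses the triangular factorization of the Coxeter
element from \cite{Coleman} to write every principal minor as a value of a
characteristic polynomial, finds the sign of that value from the eigenvalues,
and quotes the criterion for positivity by principal minors. None of this is
needed below. Positivity comes from a one-line identity and the fact that a
periodic sequence of mean zero cannot keep a strict sign. The classification of
pairs of reflections and the compactness of orthogonal groups are not used
either. Two ideas are kept from the earlier proofs: Humphries' remarks on the
braid action, and Vinberg's use of Galois conjugates \cite[1.4.2]{DM}. Both are
proved here, so the note is self-contained.

\subsection{Hurwitz action}\label{hurwitz}
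In a group, we write $a^b$ for $b^{-1}ab$.
\begin{definition}
The Hurwitz move $\sigma_i$ replaces the entries $s_i,s_{i+1}$ of a tuple
$(s_1,\ldots,s_n)$ of group elements by $s_{i+1},s_i^{s_{i+1}}$. The Hurwitz
orbit of a tuple is its orbit under these moves and their inverses.
\end{definition}
For $I\subset\{1,\ldots,n\}$, let $c_I$ be the product of the $s_i$, $i\in I$,
in increasing order of $i$. As in \cite{Humphries,Michel}, we observe that
\emph{if the Hurwitz orbit is finite, then a positive power of $c=c_I$ commutes
with every $s_i$, $i\in I$.}

Indeed, a move shifts an entry to the left without altering it, so some tuple
of the orbit starts with $(t_1,\ldots,t_k)=(s_i)_{i\in I}$. Applying
$\sigma_1,\ldots,\sigma_{k-1}$ in turn changes this segment to
$(t_2,\ldots,t_k,t_1^c)$, whose product is still $c$. Thus $k$ such rounds
conjugate the segment by $c$. As the orbit is finite, two distinct powers of
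$c$ give the same conjugate, which proves the claim.

\subsection{Reflections and Cartan matrix}\label{reflections}
Let $s_1,\ldots,s_n$ be reflections of $\BR^n$, so that
$s_i(x)=x-\check r_i(x)r_i$ for vectors $r_i$ and linear forms $\check r_i$
with $\check r_i(r_i)=2$. The associated \emph{Cartan matrix} $C$ has entries
$C_{ij}=\check r_i(r_j)$. When it is invertible the $r_i$ are independent, and
we take them as the standard basis of $\BR^n$. Putting $(x,y)={}^txCy$, we then
have
\begin{equation}\label{s}
s_i(x)=x-(r_i,x)r_i,\qquad (r_i,r_i)=2.
\end{equation}
Conversely, \eqref{s} attaches reflections to any real symmetric matrix $C$
with diagonal entries $2$. Each $s_i$ preserves the form $(\ ,\ )$ and alters
only the $i$-th coordinate of a vector. In particular $c_I$ preserves the span
$V_I$ of the $r_i$, $i\in I$. For $I=\{1,\ldots,k\}$ we write $c_k$ and $V_k$.

\subsection{Coxeter elements}
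The following lemma is the point of the note. Summing over the orbit of a
Coxeter element is a device of Bernstein, Gelfand and Ponomarev \cite{BGP}.
They use it to obtain a change of sign from a form known to be positive; we go
in the opposite direction.

\begin{lemma}
Let $C$ be real symmetric with diagonal entries $2$. If $c_k$ has finite order
on $V_k$ for each $k$, then $(x,x)\ge0$ for all $x\in\BR^n$.
\end{lemma}
\begin{proof}
We prove the inequality on $V_k$ by induction, starting from $V_0=0$. Let
$x\in V_k$, put $c=c_k$, and let $z$ be the mean of the $c$-orbit of $x$. Then
$cz=z$. Since the factors $s_1,\ldots,s_k$ of $c$ alter different coordinates,
each of them fixes $z$; that is, $z$ is orthogonal to $V_k$. Replacing $x$ by
$x-z$ thus leaves $(x,x)$ unchanged, and we may assume that the orbit has mean
zero.

The $k$-th coordinates along the orbit are now neither all positive nor all
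negative. So there is $u$ in the orbit such that the $k$-th coordinates $a$ of
$u$ and $b$ of $cu$ satisfy $ab\le0$. The vectors $cu$ and $s_ku$ have the same
$k$-th coordinate, so $b=a-(r_k,u)$. Expanding, we find
$$(x,x)=(u,u)=(u-ar_k,u-ar_k)-2ab,$$
and this is nonnegative because $u-ar_k\in V_{k-1}$.
\end{proof}

\subsection{The main theorem}
As in \cite{Michel}, no positivity is assumed in the statement. Euclidean
reflections with independent roots are the special case where $C$ is a Gram
matrix.

\begin{theorem}[Michel]
Suppose that the reflections $s_1,\ldots,s_n\in\GL(\BR^n)$ admit a symmetric
invertible Cartan matrix $C$, and that $(s_1,\ldots,s_n)$ has a finite Hurwitz
orbit. Then $G=\langle s_1,\ldots,s_n\rangle$ is finite.
\end{theorem}
\begin{proof}
We use the coordinates of \ref{reflections}. For any $I$, by \ref{hurwitz},
there is $m>0$ such that $c_I^m$ commutes with $s_i$ for all $i\in I$. It
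therefore preserves the $(-1)$-eigenspace $\BR r_i$ of $s_i$. As it also
preserves the form, $c_I^mr_i=\pm r_i$. Hence $c_I$ has finite order on $V_I$.

Take $I=\{i,j\}$ with $i<j$. The matrix of $s_is_j$ on $V_I$ is
$$\begin{pmatrix}C_{ij}^2-1&C_{ij}\\-C_{ij}&-1\end{pmatrix}.$$
It has determinant $1$ and finite order, so its eigenvalues are $\zeta^{\pm2}$
for a root of unity $\zeta$, and its trace gives
$C_{ij}=\pm(\zeta+\zeta^{-1})$. Thus the $C_{ij}$ are algebraic integers and
generate a totally real number field $K$. By \eqref{s}, the entries of every
$g\in G$ are integers of $K$.

Let $\tau:K\to\BR$ be any embedding. The $\tau(s_i)$ are the reflections
attached to $\tau(C)$, and $\tau(c_k)$ has finite order on $V_k$ since $c_k$
has. By the lemma, the form defined by $\tau(C)$ is positive semidefinite. For
$g\in G$, the $(i,j)$ entry of $\tau(Cg)$ is the scalar product, for this form,
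of $r_i$ and $\tau(g)r_j$. Both vectors have square $2$, so the entry lies in
$[-2,2]$ by the Cauchy--Schwarz inequality.

Each entry $\alpha$ of $Cg$ is therefore a root of a monic integer polynomial
$\prod_\tau(X-\tau(\alpha))$, of degree $[K:\BQ]$, whose coefficients are
bounded independently of $g$. This leaves finitely many possibilities for $Cg$,
and hence for $g$, since $C$ is invertible.
\end{proof}

\begin{thebibliography}{9}
\bibitem[1]{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, ``Coxeter
functors and Gabriel's theorem'', {\sl Russian Math. Surveys \bf 28} (1973),
no.~2, 17--32.
\bibitem[2]{Coleman} A.~J.~Coleman, ``Killing and the Coxeter transformation of
Kac-Moody algebras'', {\sl Invent. Math. \bf 95} (1989), 447--478.
\bibitem[3]{DM} B.~Dubrovin and M.~Mazzocco, ``Monodromy of certain
Painlev\'e-VI transcendents and reflection groups'', {\sl Invent. Math. \bf
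141} (2000), 55--147.
\bibitem[4]{Humphries} S.~P.~Humphries, ``Finite Hurwitz braid group actions on
sequences of Euclidean reflections'', {\sl J. Algebra \bf 269} (2003),
556--588.
\bibitem[5]{Michel} J.~Michel, ``Hurwitz action on tuples of Euclidean
reflections'', {\sl J. Algebra \bf 295} (2006), 289--292.
\bibitem[6]{Stefanov} A.~Stefanov, ``Finite orbits of the braid group action on
sets of reflections'', arXiv:math-ph/0409026.
\end{thebibliography}
\end{document}
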